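\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\mc}{{\sc Matching Cut}}
\newcommand{\pmc}{{\sc Perfect Matching Cut}}
\newcommand{\dpm}{{\sc Disconnected Perfect Matching}}
\newcommand{\mmc}{{\sc Maximum Matching Cut}}
\newcommand{\minmc}{{\sc Minimum Matching Cut}}
\newcommand{\satc}{{\sc Saturated Cut}}

\title{Dichotomies for Matching Cuts and Perfect Matchings:\\ Forbidden Linear Forests, Diameter 3, Radius 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucke, Paulusma and Ries classified the complexity of \mmc, and of its version for cuts that extend to a perfect matching, for bounded diameter, bounded radius and $H$-free graphs. We strengthen their hardness results for diameter and radius to the underlying decision problems: \pmc\ is \NP-complete for diameter~$3$, and \dpm\ is \NP-complete for radius~$2$. We then classify \dpm\ on $H$-free graphs for every claw-free graph~$H$. It is polynomial-time solvable if $H$ is a $3P_3$-free linear forest, and \NP-complete otherwise. In particular, it is polynomial-time solvable for $P_{10}$-free graphs and \NP-complete for $P_{11}$-free graphs; the previous bounds were $P_6$ and $P_{14}$. These results settle three open problems of Lucke, Paulusma and Ries. Our algorithms give the same dichotomy for \minmc, and they extend the polynomial-time range of \mc\ from $P_8$-free to $P_{10}$-free graphs.
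\end{abstract}

\section{Introduction}

Colour the vertices of a connected graph red and blue, using both colours. If the edges between the two colour classes form a matching, they are a {\it matching cut}. Deciding whether one exists is the \mc\ problem, which Chv\'atal~\cite{Ch84} showed to be \NP-complete. The problems \mmc\ and \minmc\ ask for the largest and the smallest size of a matching cut. Two further \NP-complete problems involve perfect matchings. \pmc~\cite{HT98} asks for a matching cut that {\it is} a perfect matching, and \dpm~\cite{BP25} asks for a matching cut that is {\it contained in} one. Maximizing the cut in the latter problem gives {\sc Maximum Disconnected Perfect Matching}. See~\cite{LLPR} for a survey.

We write $H\ssi G$ if $H$ is an induced subgraph of $G$; otherwise $G$ is {\it $H$-free}. The path on $t$ vertices is $P_t$, disjoint union is denoted by $+$, and $sH$ consists of $s$ disjoint copies of $H$. A {\it linear forest} is a disjoint union of paths. The tree $S_{h,i,j}$ consists of three paths with $h$, $i$ and $j$ edges that share an end-vertex, so $S_{1,1,1}$ is the {\it claw} $K_{1,3}$. The tree $H_j^*$ is obtained by joining the middle vertices of two copies of $P_3$ by a path with $j$ edges. Bounds on the diameter and the radius are always upper bounds.

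Our starting point is the following result of Lucke, Paulusma and Ries.

\begin{theorem}[\cite{LPR24}]\label{t-source}
Both \mmc\ and {\sc Maximum Disconnected Perfect Matching} are
\begin{itemize}
\item polynomial-time solvable for diameter~$2$, for radius~$1$, and for $H$-free graphs if $H\ssi sP_2+P_6$ for some $s\geq0$, and
\item \NP-hard for diameter~$3$, for radius~$2$, and for $H$-free graphs for every other $H$.
\end{itemize}
\end{theorem}

The hardness in Theorem~\ref{t-source} concerns optimization, and less is known about the decision problems. \pmc\ is polynomial-time solvable for diameter~$2$~\cite{LPR23} and \NP-complete for diameter~$4$~\cite{LL23}. \dpm\ is polynomial-time solvable for radius~$1$ and \NP-complete for radius~$3$~\cite{BP25}. For $H$-free graphs, the state of the art is as follows; see~\cite{LPR24} for the first item and~\cite{LMO} for the second.

\begin{theorem}[\cite{BP25,FLPR25,LL23,LMO,LPR24}]\label{t-known}
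On $H$-free graphs,
\begin{itemize}
\item \dpm\ is polynomial-time solvable if $H\ssi sP_2+P_6$ or $sP_2+K_{1,3}$ for some $s\geq 0$, and \NP-complete if $H$ has a cycle or an induced $K_{1,4}$, $3P_6$, $2P_7$, $P_{14}$ or $H_j^*$ for some $j\geq1$;
\item \minmc\ is polynomial-time solvable if $H\ssi sP_2+P_8$, $sP_2+P_4+P_6$ or $sP_2+S_{1,1,3}$ for some $s\geq0$, and \NP-hard if $H$ has a cycle or an induced $K_{1,4}$, $3P_3$ or $H_j^*$ for some $j\geq 1$.
\end{itemize}
\end{theorem}

The algorithm of Lucke, Marchand and Olbrich~\cite{LMO} for $P_8$-free graphs is also the best known one for \mc\ on $P_t$-free graphs. It followed algorithms for $t=5$~\cite{Fe23} and $t=6$~\cite{LPR22}.

\subsection{Our Focus}

We study the following question.

\medskip\noindent
{\it Where does hardness begin if we only ask whether a suitable cut exists?}

\medskip\noindent
Three open problems in~\cite{LPR24} are of this kind. They ask for the complexity of \pmc\ for diameter~$3$, for the complexity of \dpm\ for radius~$2$, and whether polynomial-time solvability of \dpm\ always passes from $H$-free to $(H+P_3)$-free graphs. Earlier, Bouquet and Picouleau~\cite{BP25} had asked for the complexity of \dpm\ on $P_t$-free graphs, which remained unknown for $7\leq t\leq 13$. We answer all four questions.

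\subsection{Our Results}

Our first two dichotomies strengthen Theorem~\ref{t-source}. For diameter~$3$, it is already hard to decide if a largest matching cut covers every vertex. For radius~$2$, it is already hard to decide if {\sc Maximum Disconnected Perfect Matching} has a feasible solution.

\begin{theorem}\label{t-diam}
\pmc\ on graphs of diameter $d$ is polynomial-time solvable if $d\leq2$, and \NP-complete if $d\geq3$.
\end{theorem}

\begin{theorem}\label{t-rad}
\dpm\ on graphs of radius $r$ is polynomial-time solvable if $r\leq1$, and \NP-complete if $r\geq2$.
\end{theorem}

The polynomial cases for $H$-free graphs in Theorem~\ref{t-source} are exactly the $2P_3$-free linear forests~$H$. Our main result shows that, without maximization, $3P_3$ takes the place of $2P_3$.

\begin{theorem}\label{t-main}
For a claw-free graph $H$, both \dpm\ and \minmc\ on $H$-free graphs are
\begin{itemize}
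\item polynomial-time solvable if $H\ssi sP_2+P_{10}$ or $H\ssi sP_2+2P_6$ for some $s\geq0$, that is, if $H$ is a $3P_3$-free linear forest, and
\item \NP-hard otherwise.
\end{itemize}
\end{theorem}

So the threshold for $P_t$-free graphs lies between $t=10$ and $t=11$. The choice $H=2P_3$ gives a negative answer to the question on $(H+P_3)$-free graphs, unless ${\sf P}=\NP$. For \minmc, only the algorithms are new. For \mc, adding $P_3$ does preserve polynomial-time solvability~\cite{LPR22}, so we also obtain the following.

\begin{corollary}
For every $s\geq0$, \mc\ is polynomial-time solvable for $(sP_3+P_{10})$-free graphs and for $(sP_3+2P_6)$-free graphs.
\end{corollary}

If $H$ contains a claw, our classification is not complete. We prove that \dpm\ is \NP-complete for $S_{1,2,2}$-free graphs and for $2K_{1,3}$-free graphs. This leaves finitely many cases, up to components with at most two vertices (Section~\ref{s-con}).

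As in~\cite{LMO,LPR24}, our algorithms guess a bounded part of a solution, propagate, and finish with a matching problem. The new ingredient is the proof that a bounded guess suffices.
\begin{enumerate}
\item If obstacles survive many rounds of guessing, then Ramsey's theorem provides many obstacles that are attached to the red and the blue side in the same way.
\item This yields both $P_{10}$ and $2P_6$, unless the attachments run through the two ends of a single cut edge. After we delete that edge with its ends, the obstacles can be treated separately.
\end{enumerate}
The exponents in the running times are very large.

\section{Preliminaries}

Graphs are finite and simple. For a vertex set $U$, we let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and $N[U]=U\cup N(U)$. Two vertex sets are {\it anticomplete} if they are disjoint and no edge joins them. For a path $L$, we let $|L|$ be its number of vertices. A matching is {\it $S$-saturating} if it covers every vertex of $S$. In a graph with integer edge weights, an $S$-saturating matching of minimum weight can be found in polynomial time if one exists~\cite{Pl99}.

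Let $G=(V,E)$ be a graph and $S\subseteq V$. A {\it solution} is a pair $(c,M)$, where $c$ colours every vertex red or blue, and $M$ is an $S$-saturating matching that contains every {\it bichromatic} edge, that is, every edge whose ends have different colours. Its {\it value} is the number of bichromatic edges. It is {\it proper} if both colours occur.

The \satc\ problem is to compute, for a connected graph $G$ and a set $S$, the least value of a proper solution ($\infty$ if there is none). For $S=\emptyset$ this is \minmc. For $S=V$ the answer is finite if and only if $G$ is a yes-instance of \dpm.

In a solution, every vertex has at most one neighbour of the other colour. This gives the first observation below. The second holds because every edge cut of a connected graph contains a minimal one, and both sides of a minimal edge cut are connected.

\begin{observation}\label{o-mono}
In every solution, a vertex with two neighbours of the same colour has that colour, and every clique on at least three vertices is monochromatic.
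\end{observation}

\begin{observation}\label{o-conn}
If a connected graph has a proper solution, then it has one of least value in which both colour classes induce connected subgraphs.
\end{observation}

\section{Polynomial-Time Results}\label{s-poly}

We solve \satc\ for $P_{10}$-free graphs and for $2P_6$-free graphs.

\subsection{Fixing Vertices}

In a {\it state}, some vertices are {\it known}, which means that they have been given a colour. Some known vertices are {\it removed}. The vertices that are not removed induce the {\it remaining graph}~$\Gamma$.

To {\it fix} a remaining vertex $v$, we guess its colour, its partner $v'$ in $M$ (a remaining neighbour, or none), and the colour of $v'$. We remove $v$ and $v'$. We then give every remaining neighbour of $v$ the colour of $v$, and likewise for $v'$. We discard the guess if some vertex receives two colours, or if $v\in S$ has no partner. There are $O(n)$ guesses, where $n=|V|$. Fixing a removed vertex does nothing.

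At the start, and after every fixing, we apply the following rules exhaustively. They are taken from~\cite{LL19,LMO}, and they are forced by the definition of a solution and Observation~\ref{o-mono}.
\begin{itemize}
\item[\bf R1.] If two adjacent remaining vertices are known and have different colours, fix one of them with the other as its partner.
\item[\bf R2.] An unknown vertex with two known neighbours of the same colour receives that colour.
\item[\bf R3.] An unknown vertex in a triangle with a known vertex receives the colour of that vertex.
\end{itemize}
We do not count applications of R1 as fixings. Every state that is not discarded has the following two properties.
\begin{itemize}
\item[(P1)] Adjacent known vertices of different colours are both removed.
\item[(P2)] An unknown vertex has no removed neighbour, has at most one known neighbour of each colour, and is in no triangle with a known vertex.
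\end{itemize}
The {\it optimum} of a state is the least value of a solution that agrees with its colours and guesses. Fixings and rules act within one component of $\Gamma$, so different components can be processed independently.

A {\it region} is a component of the subgraph induced by the unknown vertices. It is {\it easy} if all its known neighbours have the same colour, or if only one of its vertices has known neighbours. Otherwise it is {\it hard}. A hard region contains distinct vertices $z$ and $z'$ such that $z$ has a known red neighbour and $z'$ has a known blue neighbour. The next lemma is a variant of the final matching step in~\cite{LMO,LPR24}.

\begin{lemma}\label{l-easy}
The optimum of a state without hard regions can be computed in polynomial time.
\end{lemma}

\begin{proof}
If an easy region has known neighbours of both colours, call its unique vertex with known neighbours a {\it pivot}. By (P2), a pivot has exactly one known neighbour of each colour. So every solution matches it to one of these two by a bichromatic edge. Obtain $\Gamma'$ from $\Gamma$ by deleting the edges between each pivot and the rest of its region. Then every solution yields a matching of $\Gamma'$ that covers all pivots and all remaining vertices of $S$.

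Conversely, take such a matching. Give the region of each pivot the colour opposite to that of the partner of the pivot. Give every other region the colour of its known neighbours, or any colour if it has none. This is a solution with exactly one bichromatic edge of $\Gamma$ for each pivot, which is the least possible number. Hence it suffices to test if such a matching exists.
\end{proof}

To analyse our algorithms, we choose a solution, the {\it target}, and follow the guesses that agree with it. The words red and blue then refer to the target, also for unknown vertices. We will use the following observation several times.

\begin{observation}\label{o-approach}
Let $X$ be a connected induced subgraph, let $v\in X$ be known, and let $C$ be a component, with at least two vertices, of the subgraph induced by the unknown vertices of $X$. Then $X$ has an induced path that starts in $v$ and ends with a known vertex followed by two vertices of $C$. This path has at least three vertices, and at least four if $v$ has no neighbour in $C$.
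\end{observation}

\begin{proof}
Take a shortest path in $X$ from $v$ to $C$. It ends with a known vertex $u$ and a vertex $f\in C$. Append a neighbour of $f$ in $C$. This neighbour is not adjacent to $u$ by (P2), and not to an earlier vertex by minimality.
\end{proof}

\subsection{Regular Runs}

A {\it run} is a sequence of rounds. In each round we choose a {\it list}, which consists of at most four paths of $G$, each with at most $12$ vertices. The first path is the {\it seed}. It must have at least two vertices, all unknown at the start of the round. We then fix every vertex of the list, and every neighbour of the seed that was known at the start of the round. By (P2), a round needs at most $48+24=72$ fixings.

Let $k=105$. By Ramsey's theorem, there is a constant $m$ such that every run with $m$ rounds has a {\it regular} subsequence of lists $W_1,\ldots,W_k$. By this we mean:
\begin{itemize}
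\item corresponding paths in the lists have the same length, and the colours, equalities and adjacencies within a list depend only on positions;
\item for $i<j$, whether a vertex of $W_i$ is equal or adjacent to a vertex of $W_j$ depends only on the two positions.
\end{itemize}
From now on, $q=72m$.

A vertex that is in two lists of a regular subsequence is in all of them, in the same positions. We call such a vertex {\it common}, and we call the other vertices of the lists {\it private}. The $100$ lists $W_3,\ldots,W_{k-3}$ are {\it inner}. A private vertex of an inner list is {\it exposed} if it has a neighbour in one of the other $k-1$ lists. For a vertex $x$ or a subgraph $X$ of a list, we denote its copy in $W_j$ by $x_j$ or $X_j$. When we consider $W_j$, the words known and removed refer to the start of its round.

\begin{lemma}\label{l-regular}
The following statements hold.
\begin{itemize}
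\item[(i)] Every vertex of $G$ has neighbours in at most two seeds.
\item[(ii)] An edge between a private vertex of one list and a vertex of another list is not bichromatic.
\item[(iii)] In an inner list, the vertices of the seed are private and not exposed, and every exposed vertex is known.
\item[(iv)] If $x$ is exposed, then its inner copies have a common neighbour in $W_1\cup W_k$ and a common neighbour in $W_2\cup W_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A vertex with a neighbour in a seed is known after that round. If it has a neighbour in a second seed, then it is fixed in that later round. By (P2), it has no neighbour in any seed after that.

(ii) Let the private vertex $x_i$ be adjacent to $h_j$. If $i<j$, then $h_3$ is adjacent to $x_1$ and $x_2$. If $i>j$, then $h_1$ is adjacent to $x_2$ and $x_3$. In both cases, $h$ has the colour of $x$ by Observation~\ref{o-mono}.

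(iii) By (P2), a seed is anticomplete to all earlier lists. If it had a neighbour in a later list, then a vertex of $W_k$ would have neighbours in three seeds, contradicting (i).

Now let $x_j$ be exposed. If it has a neighbour in an earlier list, then it is known. Otherwise it is adjacent to a private vertex $h$ of a later list. The three vertices $h_{k-2},h_{k-1},h_k$ are adjacent to $x_j$ and to $x_1$. As $x_1$ has been fixed, all three are known. So $x_j$ is known by (P2).

(iv) Let $x_j$ be adjacent to $h_i$ with $i\neq j$. Take $h_1$ and $h_2$ if $i<j$, and take $h_k$ and $h_{k-1}$ otherwise.
\end{proof}

The inner copies of an exposed vertex $x$ are pairwise adjacent or pairwise non-adjacent. In the first case, the {\it link} of $x$ is empty. In the second case, it is a common neighbour of these copies, as in (iv); by (ii), it has the colour of $x$. In both cases, any two inner copies of $x$ form an induced path with the link.

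If a path of an inner list starts in a private vertex and ends in a common vertex, then the predecessor of its first common vertex is exposed. So the path has a first exposed vertex, and all vertices up to that one are private.

\begin{lemma}\label{l-p6}
Consider any state and target, and let $\Lambda$ be a connected $P_6$-free induced subgraph of $G$. Some sequence of at most $q$ fixings makes the unknown vertices of $\Lambda$ an independent set.
\end{lemma}

\begin{proof}
Suppose not, and choose $\lambda\in\Lambda$. Then we can perform $m$ rounds, in which the seed is an edge of $\Lambda$ and the second path is a shortest path in $\Lambda$ from the seed to $\lambda$. Pass to a regular subsequence. In an inner list, let $x$ be the first exposed vertex of the second path. Let $X$ be induced by the seed and this path up to $x$. Then $x$ is known, and it is the only exposed vertex of $X$. By Observation~\ref{o-approach}, $X$ has an induced $P_3$ that starts in $x$. Two copies of this $P_3$ and the link of $x$ form an induced path in $\Lambda$ on at least six vertices, a contradiction.
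\end{proof}

\begin{corollary}\label{c-p6}
The optimum of a state whose remaining graph is $P_6$-free can be computed in polynomial time.
\end{corollary}

\begin{proof}
Treat each component of $\Gamma$ as an instance of its own. Try all sequences of at most $q$ fixings with all guesses, apply Lemma~\ref{l-easy} whenever no region is hard, and keep the least value. Lemma~\ref{l-p6}, applied to an optimal target, shows that we find the optimum.
\end{proof}

\subsection{Frames}

Let the target be proper, with connected colour classes. A {\it frame} consists of a bichromatic edge $rs$, with $r$ red, and $100$ pairwise anticomplete connected induced subgraphs of $G-r-s$ that satisfy the conditions below. We call $rs$ the {\it centre} and the subgraphs the {\it legs}.
\begin{itemize}
\item[(F1)] In each leg, $r$ has exactly one neighbour $x$, and $s$ has exactly one neighbour $y\neq x$.
\item[(F2)] Each leg has an induced $P_3$ that starts in $x$ and avoids $y$, and an induced $P_3$ that starts in $y$ and avoids $x$. For some $p\in\{r,s\}$, each leg has an induced $P_4$ that starts in the neighbour of~$p$.
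\item[(F3)] Every vertex of $G-r-s$ has neighbours in at most six legs.
\end{itemize}
Note that a vertex without neighbours in a leg does not belong to that leg.

\begin{lemma}\label{l-frame}
Let $G$ be $P_{10}$-free or $2P_6$-free, and let $\Lambda$ be a connected induced subgraph of $G$. Starting from any state, at least one of the following holds.
\begin{itemize}
\item[(a)] After some sequence of at most $q$ fixings, $\Lambda$ contains no hard region.
\item[(b)] There is a frame. If $G$ is $P_{10}$-free, there is a frame whose centre has an end in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Choose a red vertex $\rho$, a blue vertex $\beta$ and a vertex $\lambda\in\Lambda$. We perform $m$ rounds. In each round we take a hard region in $\Lambda$ and distinct vertices $z,z'$ in it, where $z$ has a known red neighbour $a$ and $z'$ has a known blue neighbour $b$. The list consists of
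\begin{itemize}
\item the seed $F$, which is a shortest path from $z$ to $z'$ in the region;
\item a shortest red path from $a$ to $\rho$, and a shortest blue path from $b$ to $\beta$;
\item a shortest path in $\Lambda$ from $z$ to $\lambda$.
\end{itemize}
As $G$ is $P_{13}$-free, each path has at most $12$ vertices.

Pass to a regular subsequence and consider an inner list. The vertices $a$ and $b$ are private, as $F$ has no exposed vertex. Let $x$ and $y$ be the first exposed vertices of the red and the blue path, respectively. Let $T$ be induced by $F$, the red path from $a$ to $x$ and the blue path from $b$ to $y$. All vertices of $T$ are private, and only $x$ and $y$ are exposed. The graph $T-x-y$ is connected, and it contains $F$ and neighbours of both $x$ and $y$. By Lemma~\ref{l-regular}(ii), the only possible edges between inner copies $T_i$ and $T_j$ are $x_ix_j$ and $y_iy_j$.

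Let $L_x$ be a longest induced path of $T-y$ that starts in $x$, and define $L_y$ symmetrically. Let $L_{xy}$ be a longest induced path of $T$ from $x$ to $y$.

\begin{claim}\label{c-length}
We have $|L_x|\geq3$, $|L_y|\geq 3$ and $|L_x|+|L_{xy}|+|L_y|\geq10$.
\end{claim}

Let $C$ be the component containing $F$ of the subgraph induced by the unknown vertices of $T$. The vertices $x$ and $y$ are known by Lemma~\ref{l-regular}(iii), so Observation~\ref{o-approach} gives the first two inequalities. If $x$ and $y$ are adjacent, then both are removed and have no neighbour in $C$. In that case the sum is at least $4+2+4$. So we may assume for a contradiction that $x$ and $y$ are non-adjacent and that each of the three paths has exactly three vertices.

Then $x$ and $y$ both have neighbours in $C$. A shortest path between them through $C$ has a single interior vertex $w$. By (P2), all other neighbours of $w$ are unknown and adjacent to neither $x$ nor $y$.

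Suppose that $T-x-y$ has an induced path $ww'w''$. As $|L_x|=|L_y|=3$, the vertex $w''$ is adjacent to both $x$ and $y$. So in the target, each of $w$ and $w''$ is matched to $x$ or $y$ by a bichromatic edge. As their partners are distinct, $w$ and $w''$ have different colours. But both have the colour of $w'$, a contradiction.

Hence $w$ is adjacent to every other vertex of $T-x-y$. So all these vertices are unknown, which forces $a=x$ and $b=y$. Moreover, $w$ is the only neighbour of $x$ and of $y$ in $T-x-y$. Thus $z=w=z'$. This contradiction proves the claim.

\begin{claim}\label{c-centre}
There is a bichromatic edge $rs$ of common vertices that satisfies (F1) and (F2) with the inner copies of $T$ as legs, and these copies are pairwise anticomplete.
\end{claim}

Choose the link of $x$ in $W_1\cup W_k$ and the link of $y$ in $W_2\cup W_{k-1}$. By Lemma~\ref{l-regular}(ii), a non-empty link of $x$ has no neighbour in $T_j$ other than $x_j$, and likewise for $y$.

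Suppose that one of the links is empty, or that the two links are non-adjacent. Concatenate $L_x$ in $T_3$, the link of $x$, $L_{xy}$ in $T_4$, the link of $y$, and $L_y$ in $T_5$. By Claim~\ref{c-length}, this is an induced path on at least ten vertices. Also, the copies of $L_x$ in $T_3,T_4$ with the link of $x$, and the copies of $L_y$ in $T_5,T_6$ with the link of $y$, form two anticomplete induced paths on at least six vertices. So $G$ contains both $P_{10}$ and $2P_6$, a contradiction.

Hence the links are adjacent vertices $r$ and $s$, and the inner copies of $T$ are pairwise anticomplete. As $r$ is red and $s$ is blue, both are common by Lemma~\ref{l-regular}(ii). Condition (F2) follows from Claim~\ref{c-length}, since one of the three paths has at least four vertices. This proves the claim.

\begin{claim}\label{c-robust}
Condition (F3) holds.
\end{claim}

Suppose that a vertex $v\notin\{r,s\}$, say a red one, has neighbours in seven legs. Then $v$ is in no leg. It is not adjacent to $s$, whose only red neighbour is $r$. It has neighbours in at most two seeds, and it has at most one blue neighbour. So there are four legs in which $v$ has neighbours, all of them on the red path and outside the seed.

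In each of these legs, let $x'$ be the first neighbour of $v$ on the red path. Let $T'$ be induced by $F$, the red path from $a$ to $x'$ and the blue path from $b$ to $y$. Then $x'$ is the only neighbour of $v$ in $T'$, and both $T'-x'$ and $T'-y$ are connected. By Observation~\ref{o-approach}, $T'-x'$ has an induced $P_3$ that starts in $y$. Also, $T'-y$ has an induced $P_3$ that starts in $x'$. For $x'=a$ this is again Observation~\ref{o-approach}, and otherwise it holds because, by (P2), $x'$ is not adjacent to both $a$ and $z$.

Now repeat the construction of Claim~\ref{c-centre} with these four graphs $T'$, using the non-adjacent vertices $v$ and $s$ as links. We obtain an induced path on at least $3+1+2+1+3=10$ vertices, and an induced $2P_7$. This contradiction proves the claim.

\medskip
So we have a frame. It remains to prove the following.

\begin{claim}
If $G$ is $P_{10}$-free, then $r\in\Lambda$ or $s\in\Lambda$.
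\end{claim}

Suppose not. Call a private vertex of an inner list {\it strong} if it has a neighbour, different from $r$ and $s$, in another list. The inner copies of a strong vertex have a common neighbour in $(W_1\cup W_k)\setminus\{r,s\}$. Hence, by (F3), no vertex of $T$ is strong.

The path from $z$ to $\lambda$ avoids $r$ and $s$, so the predecessor of its first common vertex is strong. Let $v$ be the first strong vertex on this path, and let $X$ be induced by $T$ and this path up to $v$. Then $X$ is connected, and $v$ is its only strong vertex. By symmetry, we may assume that $v$ is red. We choose the link of $v$ outside $\{r,s\}$. If it is non-empty, then it is not adjacent to $s$, and $v_j$ is its only neighbour in $X_j$.

As $v$ is exposed, it is known. Let $L$ be the path from $v$ given by Observation~\ref{o-approach}, for $X$ and the component containing $F$. If $|L|\geq5$, then two copies of $L$ and the link contain an induced $P_{10}$. So $L$ consists of $v$, at most one further known vertex $u$, and two unknown vertices. If $u$ exists, then it is not removed by (P2), so it is red by (P1).

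As $s$ is common, it has been removed. So its neighbours other than $r$ are known and blue, and none of them is on $L$. Let $L'$ be a shortest path in $X$ from $v$ to a neighbour of $s$; it exists because $y\in X$. If $|L'|=2$, then $v$ is removed by (P1), and so $|L|=4$. Hence $|L|+|L'|\geq6$ in every case.

Concatenate $L$ in $X_3$, the link of $v$, $L'$ in $X_4$, the vertex $s$, and $L_y$ in $T_5$. This is an induced path on at least ten vertices, a contradiction. The claim and the lemma are proved.
\end{proof}

\subsection{$P_{10}$-Free Graphs}

\begin{lemma}\label{l-unique}
In a connected $P_{10}$-free graph, all frames for a given target have the same centre.
\end{lemma}

\begin{proof}
Suppose that two frames have different centres $rs$ and $r's'$. As both edges are bichromatic, they are disjoint. Let $p\in\{r,s\}$ and $p'\in\{r',s'\}$ be as in (F2), and let $\Pi$ be a shortest path from $p$ to $p'$. Then $|\Pi|\leq9$.

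By (F3), the first frame has a leg that is anticomplete to $(\Pi\cup\{r',s'\})\setminus\{r,s\}$. If $\Pi$ contains only one of $r$ and $s$, extend it at $p$ by the $P_4$ of (F2) in this leg. If it contains both, extend it by the $P_3$ of (F2) that starts in the neighbour of $p$. In both cases the extended path is induced, and it has five vertices in the union of the leg and $\{r,s\}$.

The extended path has at most $13$ vertices, and $6\cdot13<100$. So the second frame has a leg that is anticomplete to all of these vertices except $r'$ and $s'$. Extending in the same way at $p'$, we obtain an induced path on at least ten vertices, a contradiction.
\end{proof}

\begin{theorem}\label{t-p10}
\satc\ is polynomial-time solvable for $P_{10}$-free graphs.
\end{theorem}

\begin{proof}
For every edge $rs$, we fix $r$ as a red vertex with blue partner $s$. In each component of $G-r-s$ separately, we try all sequences of at most $q$ fixings with all guesses. We apply Lemma~\ref{l-easy} whenever the component has no hard region, and we keep the least value. We add these values, add $1$ for the edge $rs$, and minimize over all edges. This takes polynomial time, and every finite value obtained is the value of a proper solution.

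Now take a target as in Observation~\ref{o-conn}. It suffices to find a bichromatic edge $rs$ such that, once it is fixed, at most $q$ fixings eliminate the hard regions in any given component of $G-r-s$. Fixings outside that component can then be omitted.

Fix any bichromatic edge and apply Lemma~\ref{l-frame} with $\Lambda=G$. If (a) holds, we are done. Otherwise there is a frame, say with centre $rs$. Start afresh by fixing $rs$, and apply Lemma~\ref{l-frame} to a component $\Lambda$ of $G-r-s$. By Lemma~\ref{l-unique}, (b) is impossible. So (a) holds, as required.
\end{proof}

\subsection{$2P_6$-Free Graphs}

Here we allow hard regions to survive, provided that they can be cut off. A {\it pocket} is a set $U$ of remaining vertices such that $\Gamma[U]$ is $P_6$-free and the neighbourhood of $U$ in $\Gamma$ consists of at most two vertices, all of them known.

\begin{lemma}\label{l-pocket}
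In polynomial time, we can test if every hard region of a state lies in a pocket and, if so, compute the optimum of the state.
\end{lemma}

\begin{proof}
Neighbourhoods are taken in $\Gamma$. To find a pocket that contains a region $C$, try every set $Y$ of at most two known vertices, and test the component of $\Gamma-Y$ that contains $C$. Suppose that this gives a family of pockets covering all hard regions.

We first make the pockets pairwise anticomplete by a standard uncrossing argument. Suppose that two members $U,U'$ are not anticomplete. Then $A=U\setminus N[U']$ and $A'=U'\setminus N[U]$ are proper subsets of $U$ and $U'$, respectively, and
\[
N(A)\subseteq (N(U)\setminus U')\cup(N(U')\cap U),\qquad
N(A')\subseteq (N(U')\setminus U)\cup(N(U)\cap U').
\]
Hence $|N(A)|+|N(A')|\leq |N(U)|+|N(U')|\leq4$, and one of the two sets, say $A$, is a pocket. Replace $U$ by $A$. Every unknown vertex of $U\setminus A$ belongs to $U'$, so the same unknown vertices are covered. The total size of the pockets decreases, so this process ends in polynomial time. Every region is now either inside a pocket or anticomplete to all pockets.

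For a pocket $U$ and $J\subseteq N(U)$, consider the colourings of $U$ that agree with the state, together with matchings of edges that meet $U$. We require that the matching contains all bichromatic edges that meet $U$, covers $S\cap U$, and covers exactly the vertices of $J$ in $N(U)$. Let $f_U(J)$ be the least possible number of bichromatic edges that meet $U$, or $n+1$ if there is no such pair. We compute $f_U(J)$ by guessing the partners of the vertices of $J$ and their colours, colouring the other neighbours of $N(U)$ in $U$ accordingly, and applying Corollary~\ref{c-p6}.

Delete all pockets. No hard region is left, so we can form the graph $\Gamma'$ from the proof of Lemma~\ref{l-easy}. Give its edges weight $0$. For each pocket $U$, add
\begin{itemize}
\item a new vertex, joined to each $y\in N(U)$ by an edge of weight $f_U(\{y\})-f_U(\emptyset)$, and
\item if $|N(U)|=2$, a new edge between the vertices of $N(U)$, of weight $f_U(N(U))-f_U(\emptyset)$.
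\end{itemize}
Parallel edges are allowed here. A matching contains at most one of the edges added for $U$. This choice encodes a set $J_U\subseteq N(U)$, and the weight of the matching is $\sum_U (f_U(J_U)-f_U(\emptyset))$.

Compute a minimum-weight matching that covers the pivots and the vertices of $S$ in $\Gamma'$. If there is none, or if $\sum_Uf_U(J_U)>n$, then the state has no solution. Otherwise, by the proof of Lemma~\ref{l-easy}, the least number of bichromatic edges in $\Gamma$ is this sum plus the number of pivots.
\end{proof}

\begin{theorem}\label{t-2p6}
\satc\ is polynomial-time solvable for $2P_6$-free graphs.
\end{theorem}

\begin{proof}
We try all sequences of at most $6q+7$ fixings, with all guesses in which the first fixing creates a bichromatic edge. We apply Lemma~\ref{l-pocket} to each resulting state, and we return the least value found. For correctness, take a target as in Observation~\ref{o-conn}. We must show that, after some such sequence, every hard region lies in a pocket.

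Fix a bichromatic edge and apply Lemma~\ref{l-frame} with $\Lambda=G$. If (a) holds, we are done. So there is a frame, say with centre $rs$. Start afresh by fixing $rs$, and let $G'=G-r-s$.

Every induced $P_6$ of $G'$ contains a neighbour of $r$. Indeed, by (F3), two legs are anticomplete to it, and by (F2), these legs and $r$ contain an induced $P_7$. The same holds for $s$. So $G'-N(r)$ and $G'-N(s)$ are both $P_6$-free.

If $G'$ is $P_6$-free, then the remaining vertices form a pocket. Otherwise, choose an induced $P_6$ in $G'$, call it $P$, and fix its vertices. For a red vertex $p\in P$, let $\Lambda_p$ be the component of $G'-N(s)$ that contains $p$. For a blue vertex $p\in P$, use $G'-N(r)$ instead. By Lemma~\ref{l-p6}, at most $6q$ further fixings make the unknown vertices of each $\Lambda_p$ independent. We show that the resulting state is as required.

Let $K$ be the set of remaining known vertices that can be reached from $P$ by a path whose vertices, apart from the first, are remaining and known. Every remaining neighbour of $P$ is in $K$. So $\Gamma-K$ is anticomplete to $P$, and hence it is $P_6$-free.

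\begin{claim}\label{c-leaves}
If a vertex $w$ of $\Gamma-K$ has a neighbour in $K$, then $w$ is unknown and has at most one other neighbour, which is known.
\end{claim}

The vertex $w$ is unknown by the definition of $K$. Its neighbour in $K$ is reached from some $p\in P$ by a path that is monochromatic by (P1), and that therefore lies in $\Lambda_p$. Unknown vertices are adjacent to neither $r$ nor $s$. So $w$ and all its unknown neighbours lie in $\Lambda_p$. Hence $w$ has no unknown neighbour, and the claim follows from (P2).

\medskip
Let $C$ be a hard region, and let $\Lambda$ be the component of $\Gamma-K$ that contains $C$. We call the vertices of $\Lambda$ with a neighbour in $K$ {\it leaves}. By Claim~\ref{c-leaves}, no leaf is in $C$. Moreover, each leaf has exactly one neighbour in $\Lambda$, which is known. We call these neighbours {\it ports}.

It suffices to find a set $Y$ of at most two known vertices that separates $C$ from all leaves in $\Lambda$. Then the component of $\Lambda-Y$ that contains $C$ is a pocket. If there are at most two ports, we take these. So assume that there are at least three. An induced path of $\Lambda$ between two ports can be extended by a leaf at each end. Hence such a path has at most three vertices.

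\begin{claim}
All ports have the same colour.
\end{claim}

Otherwise, there are ports $t,t',t''$ such that $t'$ and $t''$ have the colour opposite to that of $t$. By (P1), $t$ is adjacent to neither of them. So $t$ has a common neighbour $u'$ with $t'$, and a common neighbour $u''$ with $t''$. Both are unknown by (P1). By (P2), $u'$ and $u''$ are distinct and non-adjacent, and neither $u't''$ nor $u''t'$ is an edge. Hence $t't''u''t$ or $t'u'tu''t''$ is an induced path, depending on whether $t't''$ is an edge. This contradiction proves the claim.

\medskip
By symmetry, let the ports be blue. Delete the known blue vertices from $\Lambda$, and let $Q$ be the component that contains $C$. Then $Q$ contains a known red neighbour $a$ of $C$. All vertices of $N(Q)$ are known and blue, no leaf is in $N[Q]$, and no vertex of $Q$ has two neighbours in $N(Q)$. Here neighbourhoods are taken in $\Lambda$.

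Let $Y$ consist of all $y\in N(Q)$ for which $\Lambda$ has a path from $y$ to a leaf with no other vertex in $N[Q]$. Then $Y$ separates $Q$ from the leaves.

\begin{claim}
We have $|Y|\leq2$.
\end{claim}

A {\it $y$-path} is an induced path that starts in $y$ and has all its other vertices in $Q$. Call $y\in Y$ {\it close} if $y$ and $a$ have a common neighbour in $Q$. Note that no vertex of $Y$ is adjacent to $a$. We make two observations.
\begin{itemize}
\item[(1)] Let $y\in Y$ not be a port. A shortest path that witnesses $y\in Y$ extends every $y$-path by at least two vertices. As $\Lambda$ is $P_6$-free, every $y$-path has at most three vertices. In particular, $y$ is close.
\item[(2)] Let $y,y'\in Y$ be distinct ports. They are adjacent, as otherwise a shortest path between them through $Q$ would be induced and have at least four vertices. If $y'$ has no neighbour on a $y$-path other than $y$, then this $y$-path can be extended by $y'$ and a leaf, so it has at most three vertices. Up to swapping $y$ and $y'$, this applies to a shortest path from $\{y,y'\}$ to $a$ through $Q$. Hence $y$ or $y'$ is close.
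\end{itemize}
Suppose that $|Y|\geq3$. By (1) and (2), at most one vertex of $Y$ is not close. Choose distinct close vertices $y_1,y_2$, where $y_1$ is not a port unless all vertices of $Y$ are ports. For $i=1,2$, let $z_i\in Q$ be a common neighbour of $y_i$ and $a$. Then $z_1$ and $z_2$ are distinct and unknown, and they are non-adjacent by (P2). So $y_1z_1az_2$ is a $y_1$-path on four vertices.

If $y_1$ is not a port, this contradicts (1). Otherwise $Y$ contains a third port. It is adjacent to none of $z_1,a,z_2$, which contradicts (2). This proves the claim and the theorem.
\end{proof}

The argument for our last algorithmic result is from~\cite{LPR24}.

\begin{lemma}\label{l-p2}
If \satc\ is polynomial-time solvable for $H$-free graphs, then the same holds for $(H+P_2)$-free graphs.
\end{lemma}

\begin{proof}
We may assume that the input has an induced copy of $H$. Fix a bichromatic edge and the vertices of this copy in all possible ways. The unknown vertices are anticomplete to the copy, so they are independent. Now apply Lemma~\ref{l-easy}.
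\end{proof}

\section{Hardness Results}\label{s-hard}

The decision problems below are clearly in \NP. We use Observation~\ref{o-mono} without further mention. A graph has a perfect matching cut if and only if it has a {\it perfect} colouring, that is, a colouring in which every vertex has exactly one neighbour of the other colour.

\begin{theorem}\label{h-diam}
\pmc\ is \NP-complete for graphs of diameter~$3$.
\end{theorem}

\begin{proof}
We reduce from \pmc~\cite{HT98}. Let $G$ be a connected graph on at least three vertices. To obtain $G'$, we keep all edges of $G$ and create, for each vertex $v$ of $G$, two cliques
\[
K_v=\{v,s_v\}\cup\{a_{v,u}\mid u\in V(G)\setminus\{v\}\},\qquad
K'_v=\{s'_v\}\cup\{a'_{v,u}\mid u\in V(G)\setminus\{v\}\}.
\]
We add the edge $s_vs'_v$. For all distinct $u,v$, we add the four edges between $\{a_{u,v},a'_{u,v}\}$ and $\{a_{v,u},a'_{v,u}\}$. The cliques partition $V(G')$, and every two of them are joined by an edge. So $G'$ has diameter at most~$3$.

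In a perfect colouring of $G'$, each of the cliques is monochromatic. The only neighbours of $v\in V(G)$ outside $K_v$ are its neighbours in $G$. Hence the colouring restricts to a perfect colouring of~$G$.

Conversely, take a perfect colouring of $G$. Give $K_v$ the colour of $v$, and give $K'_v$ the other colour. Then each of $v$, $s_v$ and $s'_v$ has exactly one neighbour of the other colour. Every other vertex has exactly two neighbours outside its clique, and these have different colours. So the colouring of $G'$ is perfect.
\end{proof}

In the remaining proofs, solutions are taken with $S$ equal to the whole vertex set. The next two constructions place small gadgets between two cliques of opposite colours, a layout also used by Le and Le~\cite{LL23}.

\begin{theorem}\label{h-rad}
\dpm\ is \NP-complete for $2K_{1,3}$-free graphs of radius~$2$.
\end{theorem}

\begin{proof}
It is \NP-complete to decide if a cubic graph $G$ has an independent set of size $k$~\cite{Mo01}. Let $G$ have $n$ vertices and $m=3n/2$ edges. We may assume that $k<n/2$, since the answer is no for $k>n/2$, and the case $k=n/2$ is a bipartiteness test. We construct $G'$ from the following parts:
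\begin{itemize}
\item for every vertex $p$ of $G$, a triangle $T_p=\{t_{p,e}\mid e\ni p\}$;
\item an independent set $A=\{a_e\mid e\in E(G)\}$, where $a_e$ is adjacent to $t_{p,e}$ for both ends $p$ of $e$;
\item a clique $U$ of size $m-3k+1\geq2$, with all edges between $U$ and $A$;
\item a clique $B$, consisting of a neighbour $b_{p,e}$ for each $t_{p,e}$, a vertex $v$, and one more vertex if $k$ is odd;
\item an edge $uv$, for one vertex $u\in U$.
\end{itemize}
Every vertex is within distance~$2$ of $v$. No induced claw has its centre in $B$. An induced claw with its centre in a triangle $T_p$ meets both $A$ and $B$, and every other induced claw meets $U$. As $U$ and $B$ are cliques and $U$ is complete to $A$, no two induced claws are anticomplete.

Consider a proper solution. The sets $U\cup A$, $B$ and $T_p$ are monochromatic. If $U\cup A$ and $B$ had the same colour, then all vertices would have it. So we may assume that $U\cup A$ is red and $B$ is blue. Then $u$ is matched to $v$, the blue triangles are matched into $A$, and the red triangles are matched into $B$. Let $I$ be the set of all $p$ for which $T_p$ is blue. No vertex $a_e$ has two blue neighbours, so $I$ is independent. The other $m-3|I|$ vertices of $A$ must be matched into $U\setminus\{u\}$. Hence $|I|\geq k$.

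Conversely, let $I$ be an independent set of size $k$. Use the same colouring and take all bichromatic edges, which form a matching. Match the $m-3k$ uncovered vertices of $A$ to $U\setminus\{u\}$. An even number of vertices of $B$ is left, and we match these in pairs.
\end{proof}

\begin{theorem}\label{h-3p3}
\dpm\ is \NP-complete for $3P_3$-free graphs.
\end{theorem}

\begin{proof}
Given a set $X$ and a family $\mathcal E$ of $3$-element subsets of $X$, it is \NP-complete to decide if $X$ has a red-blue colouring in which no member of $\mathcal E$ is monochromatic~\cite{Lo73}. By repeating members, we may assume that $|\mathcal E|$ is even and at least~$4$.

We take two cliques $A=\{a_{x,e}\mid x\in X,\ e\in\mathcal E\}$ and $B=\{b_{x,e}\mid x\in X,\ e\in\mathcal E\}$. For each $x\in X$ we add a clique $T_x=\{t_{x,e}\mid e\in\mathcal E\}$, and we join $t_{x,e}$ to $a_{x,e}$ and $b_{x,e}$. For each $e\in\mathcal E$ we add a vertex $\alpha_e$ adjacent to the three vertices $a_{x,e}$ with $x\in e$, and a vertex $\beta_e$ adjacent to the three vertices $b_{x,e}$ with $x\in e$.

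Deleting $A\cup B$ leaves a disjoint union of cliques. So every induced $P_3$ meets one of the cliques $A$ and $B$, and the graph is $3P_3$-free.

Consider a proper solution. The sets $A$, $B$ and $T_x$ are monochromatic. If $A$ and $B$ had the same colour, then all vertices would have it. So we may assume that $A$ is red and $B$ is blue. Give $x$ the colour of $T_x$. The vertex $\alpha_e$ is matched to some $a_{x,e}$ with $x\in e$. Then $t_{x,e}a_{x,e}$ is not bichromatic, so $x$ is red. In the same way, $\beta_e$ shows that $e$ contains a blue element.

Conversely, take a suitable colouring of $X$. Colour $A$ and all $\alpha_e$ red, colour $B$ and all $\beta_e$ blue, and give $T_x$ the colour of $x$. The bichromatic edges form a matching that covers every $T_x$. Match $\alpha_e$ to $a_{x,e}$ for a red $x\in e$, and match $\beta_e$ to $b_{x,e}$ for a blue $x\in e$. As $|\mathcal E|$ is even, an even number of vertices is left in each of $A$ and $B$. We match these in pairs.
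\end{proof}

Our last reduction is a variant of Tutte's factor gadget~\cite{Tu54}.

\begin{theorem}\label{h-s122}
\dpm\ is \NP-complete for $S_{1,2,2}$-free graphs.
\end{theorem}

\begin{proof}
We reduce from \dpm~\cite{BP25}. Let $G$ be a connected graph with at least one edge. Replace each vertex $v$ by a clique $Q_v=\{q_{v,e}\mid e\ni v\}$ and an independent set $I_v$ of size $|Q_v|-1$ that is complete to $Q_v$. Represent each edge $e=uv$ by the edge $q_{u,e}q_{v,e}$. Call the resulting graph $G'$.

In every solution for $G'$, each set $Q_v\cup I_v$ is monochromatic. Every perfect matching of $G'$ matches $I_v$ into $Q_v$, and so it uses exactly one edge that leaves $Q_v\cup I_v$. Conversely, every perfect matching of $G$ extends in this way to one of $G'$. Hence $G'$ has a proper solution if and only if $G$ has one.

The centre of an induced claw of $G'$ lies in some $Q_v$, and at least two of its leaves lie in $I_v$. Every other neighbour of such a leaf is adjacent to the centre. So $G'$ is $S_{1,2,2}$-free.
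\end{proof}

\section{Dichotomies}

We now combine our results.

\begin{proof}[Proof of Theorem~\ref{t-diam}]
The case $d\leq2$ is from~\cite{LPR23}. For $d\geq3$, apply Theorem~\ref{h-diam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rad}]
The case $r\leq1$ follows from Theorem~\ref{t-source}. For $r\geq2$, apply Theorem~\ref{h-rad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
If $H$ has a cycle, then both problems are hard by Theorem~\ref{t-known}. Otherwise, as $H$ is claw-free, it is a linear forest. If $3P_3\ssi H$, apply Theorem~\ref{h-3p3} for \dpm\ and Theorem~\ref{t-known} for \minmc.

Now let $H$ be $3P_3$-free. Then at most two components of $H$ have three or more vertices. If there is at most one such component, then it has at most ten vertices, as $3P_3\ssi P_{11}$. If there are two, then each has at most six vertices, as $2P_3\ssi P_7$. So $H\ssi sP_2+P_{10}$ or $H\ssi sP_2+2P_6$ for some $s\geq0$; conversely, these two graphs are $3P_3$-free. Both problems are special cases of \satc. Hence we can apply Theorem~\ref{t-p10} or Theorem~\ref{t-2p6}, followed by $s$ applications of Lemma~\ref{l-p2}.
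\end{proof}

\section{Conclusions}\label{s-con}

We completed the diameter classification of \pmc\ and the radius classification of \dpm. We also classified \dpm\ and \minmc\ on $H$-free graphs for every claw-free $H$.

We did not obtain a classification of \dpm\ for all $H$, but we can say exactly what is missing. Suppose that $H$ contains a claw and is not covered by the hardness results in Theorems~\ref{t-known} and~\ref{h-rad}--\ref{h-s122}. Then $H$ is a $3P_3$-free forest, one component of $H$ is some $S_{1,1,j}$, and the other components are paths. As $3P_3\ssi S_{1,1,8}$ and $2P_3\ssi S_{1,1,4}$, it follows that $H\ssi sP_2+S_{1,1,7}$ or $H\ssi sP_2+S_{1,1,3}+P_6$ for some $s\geq0$. Adding $P_2$ preserves polynomial-time solvability~\cite{LPR24}. So a positive answer to the next question would complete the classification.

\begin{open}
Is \dpm\ polynomial-time solvable for $S_{1,1,7}$-free graphs and for $(S_{1,1,3}+P_6)$-free graphs?
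\end{open}

Both \mc\ and \pmc\ are \NP-complete for $P_{14}$-free graphs~\cite{LL23}. Our method gives no new algorithm for \pmc, because Observation~\ref{o-conn} has no analogue for perfect colourings.

\begin{open}
Determine the complexity on $P_t$-free graphs of \mc\ for $11\leq t\leq13$, and of \pmc\ for $7\leq t\leq 13$.
\end{open}

\end{document}
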